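\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm]{geometry}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qb}{\overline{\mathbb Q}_p}
\newcommand{\Zb}{\overline{\mathbb Z}_p}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\PGSp}{{\rm PGSp}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\End}{{\rm End}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
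\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{On separating the types IIIa and VIa/b in the count of cuspidal automorphic representations for $\GSp(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Roy, Schmidt and Yi counted the cuspidal automorphic representations of $\GSp(4,\A_\Q)$ of weight $k\ge3$ that have a given Iwahori-spherical type at $p$ and no other ramification. Their formulas give the types IIIa and VIa/b only in combination. We prove that type VIa never occurs for $p=2,3,5$, which completes the count at these primes. For every $p$ we prove that it occurs $O(k\log k)$ times, whereas the combined number has order $k^3$. For $p\ge5$ this bound holds for non-lifts of any fixed level away from $p$ and of weight $\det^k\Sym^j$ with $j$ fixed. In that generality it is optimal up to the logarithm.
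\end{abstract}

\tableofcontents

\section{Introduction}
Siegel eigenforms of degree $2$ and prime level $p$ can be sorted by the local component at $p$ of the associated automorphic representation of $G=\GSp(4)$. The possible components fall into the types I, IIa, \ldots, VId of \cite{RS}. Let $s_k(p,\Omega)$ be the number of cuspidal automorphic representations of $G(\A_\Q)$ with trivial central character that are holomorphic of weight $k$, unramified outside $p$, and Iwahori-spherical of type $\Omega$ at $p$. Roy, Schmidt and Yi \cite{RSY} computed these numbers for $k\ge3$, building on dimension formulas of Hashimoto, Ibukiyama, Tsushima and Wakatsuki, but one unknown remains in their result. The two combinations
\begin{equation}\label{known}
 s_k(p,{\rm IIIa})+s_k(p,{\rm VIa}),\qquad s_k(p,{\rm VIb})-s_k(p,{\rm VIa})
\end{equation}
are determined there, and the three individual numbers are not. The first combination is denoted by $s_k(p,{\rm IIIa+VIa/b})$ in \cite{RSY}. The second is the number of Saito-Kurokawa and Yoshida lifts of type VIb. We study the missing number in the following more general setting.

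\begin{definition}\label{def}
Let $k\ge3$, let $j\ge0$ be even, and let $K^p$ be an open-compact subgroup of $G(\A_f^p)$. We write $V_{k,j}(p,K^p)$ for the set of cuspidal automorphic representations $\pi$ of $G(\A_\Q)$, with trivial central character and of general Arthur type {\bf(G)}, such that
\begin{enumerate}
\item $\pi_\infty$ is the holomorphic discrete series representation with minimal $K$-type $(k+j,k)$;
\item $\pi$ has a non-zero $K^p$-fixed vector;
\item $\pi_p$ is Iwahori-spherical of type {\rm VIa} or {\rm VIb}.
\end{enumerate}
We put $v_{k,j}(p,K^p)=\#V_{k,j}(p,K^p)$.
\end{definition}

For $K^p=\prod_{q\ne p}G(\Z_q)$ one has $v_{k,0}(p,K^p)=2s_k(p,{\rm VIa})$ by \cite[Sect.~2.2]{RSY}. Our first result, Theorem~\ref{exact}, is that
\begin{equation}\label{res1}
 s_k(p,{\rm VIa})=0\qquad\text{for }p\in\{2,3,5\}\text{ and all }k\ge3.
\end{equation}
At these primes every $s_k(p,\Omega)$ with $k\ge3$ is therefore known. Our second result, Theorem~\ref{bound}, is that for fixed $p\ge5$, $j$ and $K^p$,
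\begin{equation}\label{res2}
 v_{k,j}(p,K^p)=O(k\log k).
\end{equation}
Consequently, for every prime $p$, both the cubic and the quadratic term of $s_k(p,{\rm IIIa+VIa/b})$ come entirely from type IIIa (Corollary~\ref{cor}). For every $p$ there is a $K^p$ with $v_{k,0}(p,K^p)\gg k$ (Proposition~\ref{sharp}). So vanishing fails at general level, and the power of $k$ in \eqref{res2} cannot be lowered. We do not know whether \eqref{res1} holds for $p\ge7$, or whether the logarithm in \eqref{res2} can be removed. We do not treat $k=2$.

Dimension formulas cannot give such results. The packet VIa/b arises at two points of a continuous family of induced representations whose other members have type IIIa, and dimensions of fixed vectors are constant in this family. The problem is to find the multiplicity of one particular Hecke eigenvalue at $p$. The Plancherel density theorem \cite{Shin}, as applied in \cite[Sect.~4]{RSY}, gives $s_k(p,{\rm VIa})=o(k^3)$. Effective equidistribution theorems such as \cite{KWY} lead to logarithmic savings. We are not aware of a power saving in the literature.

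We use $p$-adic Galois representations instead. In Sect.~\ref{sec2} we show that type VI forces the crystalline Frobenius to be scalar on a plane. This produces a rank one subobject that does not depend on $k$. In Sect.~\ref{sec3} we deduce \eqref{res1} by proving that, for $p\le5$, inertia at $p$ fills the whole Galois image. In Sect.~\ref{sec4} we show that the representations of weight $k$ lie on a $p$-adic analytic curve of bounded complexity, and we count them with a determinant.

Several of these ideas have antecedents. The closest is the work of Calegari and Sardari \cite{CS}, who study elliptic eigenforms with $a_p=0$ by turning this equation into a deformation condition. Weak admissibility is applied to a scalar Frobenius in \cite{CE}. Sect.~\ref{sec3} uses the passage to the superspecial locus of Serre and Ghitza \cite{Gh}, and a fixed point argument in the spirit of \cite{TV}. Sect.~\ref{sec4} rests on Thorne's vanishing theorem for adjoint Selmer groups \cite{Th}. It adapts the determinant method of \cite{BP,HB} and the almost orthogonality argument of \cite{DK}. For $\GL(2)$, congruences like those in Lemma~\ref{affinoid} are due to Calegari and Emerton; see \cite[Sect.~5]{Pan2}.

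\section*{Notation}
We fix $p$ and $j$ and put $h=j/2$. Let $\Sigma$ be a finite set of primes, containing $p$, outside of which $K^p$ is $\prod G(\Z_q)$. Let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. We write $G_p$ and $I_p$ for a decomposition group and its inertia group at $p$, and $\varepsilon$ for the $p$-adic cyclotomic character.

\textbf{Hecke operators.} Let $\cH$ be the spherical Hecke ring of $\PGSp(4)$ away from $\Sigma$. It is the polynomial ring over $\Z$ in the double cosets $T_{q,1}$ and $T_{q,2}$ of $\diag(1,1,q,q)$ and $\diag(1,q,q,q^2)$, for $q\notin\Sigma$. Put
\[
 Q_q(X)=X^4-T_{q,1}X^3+q(T_{q,2}+q^2+1)X^2-q^3T_{q,1}X+q^6 .
\]
On a representation with spin Satake parameters $\alpha_{q,1},\ldots,\alpha_{q,4}$, the roots of $Q_q$ are the $q^{3/2}\alpha_{q,i}$.

\textbf{$p$-adic Hodge theory.} Fontaine's functors are covariant. The \emph{jumps} of a filtered module are the integers $i$ with $\Fil^i\neq\Fil^{i+1}$. Thus $\varepsilon$ has jump $-1$ and $\varphi=p^{-1}$. As usual, $t_H$ is the sum of the jumps, with multiplicity, and $t_N$ is the valuation of $\det\varphi$. We write $\bD(W)$ for the $(\varphi,\Gamma)$-module of $W$ over the Robba ring. Coefficients lie in a finite extension $E$ of $\Q_p$, which is enlarged when necessary.

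\section{Type VI and Galois representations}\label{sec2}
In this section we describe the restriction to $G_p$ of the Galois representation of an element of $V_{k,j}(p,K^p)$. We then bound a space of first order deformations.

\subsection{Galois representations associated to the representations in $V_{k,j}(p,K^p)$}
Let $\pi\in V_{k,j}(p,K^p)$. It transfers to a self-dual, regular algebraic, cuspidal representation $\Pi$ of $\GL(4,\A_\Q)$ by \cite{Ar}. The parameter of $\pi_p$ is $\sigma\otimes({\rm sp}(2)\oplus{\rm sp}(2))$, where $\sigma$ is unramified and $\sigma^2=1$; see \cite[Table~A.7]{RS}. We use the following known facts; see \cite[Sects.~2.7, 2.9]{BCGP} and \cite{Ca}.

The representation $\Pi$ is tempered everywhere. The eigenvalues of $\cH$ on $\pi$ lie in a number field. With $w=2k+j-3$, each $q^{w/2}\alpha_{q,i}$ is an algebraic integer all of whose conjugates have absolute value $q^{w/2}$. For each isomorphism $\iota\colon\C\to\Qb$ there is a semisimple representation
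\[
 \rho=\rho_{\pi,\iota}\colon G_\Sigma\longrightarrow\GSp(4,\Qb)
\]
with multiplier $\varepsilon$, such that the arithmetic Frobenius at $q\notin\Sigma$ has eigenvalues $\iota(q^{1/2}\alpha_{q,i})$. It is de Rham at $p$, with jumps
\begin{equation}\label{jumps}
 1-k-h\ <\ -1-h\ <\ h\ <\ k-2+h .
\end{equation}
It satisfies local-global compatibility at all primes, including the monodromy operator, up to Frobenius semisimplification.

A de Rham character of $G_\Sigma$ is $\varepsilon^n$ times a character of finite order. Its values at Frobenius have absolute value $q^n\ne q^{1/2}$. Hence
\begin{equation}\label{nochar}
 \rho\text{ has no one-dimensional constituent.}
\end{equation}
Let $\g=\mathfrak{sp}(4)\cong\Sym^2(\rho)(-1)$ be the adjoint representation.

\begin{lemma}\label{selmer}
Let $p\ge5$. Then $\rho$ is irreducible, and the map $H^1(G_\Sigma,\g)\to H^1(G_p,\g)/H^1_g(G_p,\g)$ is injective.
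\end{lemma}
\begin{proof}
If $\rho$ is reducible, then by \eqref{nochar} it is a sum $\rho_1\oplus\rho_2$ of irreducible two-dimensional representations. The Frobenius values of $\det\rho_i$ have absolute value $q$, so the jumps of $\rho_i$ add up to $-1$. Thus $\rho_2^\vee(1)$ has the same jumps as $\rho_2$ and is not isomorphic to $\rho_1$. It follows that $\rho_1$ and $\rho_2$ are orthogonal, so $\det\rho_i=\varepsilon$. For $p\ge5$, every odd irreducible two-dimensional representation of $G_\Sigma$ that is de Rham with distinct jumps is modular up to twist \cite[Theorem~1.0.4]{Pan}. This contradicts the cuspidality of $\Pi$, by the theorem of Jacquet and Shalika.

Choose a prime $q_0\equiv3\pmod 4$ outside $\Sigma$, and let $F=\Q(\sqrt{-q_0})$. If $\rho$ were reducible over $F(\zeta_{p^\infty})$, then $\rho\cong\rho\otimes\chi$ for a character $\chi\ne1$ of ${\rm Gal}(F(\zeta_{p^\infty})/\Q)$ with $\chi^4=1$. Since $\rho$ is unramified at $q_0$ and semistable at $p$, the character $\chi$ would be unramified at all primes, which is impossible. So $\rho$ is irreducible over $F(\zeta_{p^\infty})$. Under this hypothesis, \cite[Theorem~A]{Th} says that the Bloch-Kato Selmer group over $\Q$ of the adjoint representation attached to the base change $\Pi_F$ vanishes. That representation contains $\g$ as a direct summand, so $H^1_f(\Q,\g)=0$. Finally, all $\Pi_q$ are generic, so $H^1_f(G_p,\g)=H^1_g(G_p,\g)$, and $H^1_f=H^1$ at the primes $q\ne p$; see \cite[Sect.~1]{Al}.
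\end{proof}

\subsection{The local structure at $p$}
Let $p$ be any prime. Put $W=\rho|_{G_p}\otimes\sigma$ and $D=D_{\rm st}(W)$. By local-global compatibility, $D=D_0\oplus D_{-1}$, where $D_i$ is the generalized eigenspace of $\varphi$ for $p^i$. Both summands are planes, and $N\colon D_0\to D_{-1}$ is bijective.

\begin{proposition}\label{local}
\begin{enumerate}
\item The operator $\varphi$ acts on $D_i$ as the scalar $p^i$.
\item There is a line $\ell\subset D_{-1}$ with jump $-1-h$. If $j=0$, then $W$ contains the character $\varepsilon$.
\item Let $v\in D_0$ be such that $Nv$ spans $\ell$. If $v\in\Fil^{-1-h}D$, then $W$ is an orthogonal sum $W_1\oplus W_2$, where $D_{\rm st}(W_1)=\langle v,Nv\rangle$ has jumps $-1-h$ and $h$.
\end{enumerate}
\end{proposition}
\begin{proof}
The symplectic form on $D$ satisfies $\langle\varphi x,\varphi y\rangle=p^{-1}\langle x,y\rangle$ and $\langle Nx,y\rangle=-\langle x,Ny\rangle$. So $D_0$ and $D_{-1}$ are dual Lagrangian planes, and $\langle Nx,y\rangle$ is a non-degenerate symmetric form on $D_0$. This form is preserved by $\varphi$, because $N\varphi=p\varphi N$. An orthogonal group in two variables has no non-trivial unipotent element in characteristic zero. Hence $\varphi=1$ on $D_0$, and then $\varphi=p^{-1}$ on $D_{-1}=ND_0$.

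By \eqref{jumps}, the space $\Fil^{-1-h}D$ has dimension $3$, so it contains a line $\ell\subset D_{-1}$. By the first part, $\ell$ is stable under $\varphi$ and $N$. Weak admissibility gives $t_H(\ell)\le t_N(\ell)=-1<h$, so the jump of $\ell$ is $-1-h$. If $h=0$, then $t_H(\ell)=t_N(\ell)$. In that case $\ell$ comes from a subrepresentation, which is $\varepsilon$.

For the last part, the plane $\langle v,Nv\rangle$ is stable under $\varphi$ and $N$, with $t_N=-1$. Its jumps are two of the numbers $-1-h$, $h$, $k-2+h$. By weak admissibility they are the first two. Then $t_H=t_N$, and we obtain a subrepresentation $W_1$. If $W_1$ were Lagrangian, then $W/W_1\cong W_1^\vee(1)$ would have the same jumps as $W_1$, contrary to \eqref{jumps}. So we can take $W_2=W_1^\perp$.
\end{proof}

By Berger's equivalence \cite{Be}, the line $\ell$ defines a saturated $(\varphi,\Gamma)$-submodule $\bL$ of rank one in $\bD=\bD(W)$. \emph{The isomorphism class of $\bL$ depends only on $p$ and $j$.}

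\subsection{First order deformations}
A class in $H^1(G_p,\g)$ defines a first order deformation $\widetilde W$ of $W$. Let $H^1_{\rm VI}$ be the set of classes for which every homomorphism $\bL\to\bD$ lifts to $\bL\to\bD(\widetilde W)$, and every $G_p$-endomorphism of $W$ lifts to $\widetilde W$. The obstructions to lifting are linear in the class, so $H^1_{\rm VI}$ is a subspace.

\begin{proposition}\label{tangent}
The image of $H^1_{\rm VI}$ in $H^1(G_p,\g)/H^1_g(G_p,\g)$ has dimension at most $2$.
\end{proposition}
\begin{proof}
Let $\bM$ be a de Rham $(\varphi,\Gamma)$-module and $\bM^*=\bM^\vee(1)$. Under Tate duality, $H^1_g(\bM)$ is the annihilator of the image of the Bloch-Kato exponential of $\bM^*$; see \cite[Sect.~2]{Na1} and \cite[Sect.~2]{Na2}. Hence
\begin{equation}\label{BK}
 \dim H^1(\bM)/H^1_g(\bM)=\dim D_{\rm dR}(\bM^*)\big/\big(\Fil^0+D_{\rm cris}(\bM^*)^{\varphi=1}\big).
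\end{equation}
It suffices to find $\bM\subset\bD(\g)$ such that $H^1_{\rm VI}$ lies in the image of $H^1(\bM)$ and \eqref{BK} is at most $2$. Let $v$ be as in Proposition~\ref{local}.

Suppose first that $v\notin\Fil^{-1-h}D$. Restricting endomorphisms to $\bL$ gives an exact sequence
\begin{equation}\label{seq}
 0\longrightarrow\Sym^2(\bL^\perp)(-1)\longrightarrow\bD(\g)\longrightarrow\bL^\vee\otimes\bD\longrightarrow0 .
\end{equation}
The image of a class in $H^1(\bL^\vee\otimes\bD)$ is the obstruction to lifting the inclusion of $\bL$. So we may take $\bM=\Sym^2(\bL^\perp)(-1)$, for which $\bM^*=\Sym^2(\bD/\bL)$. The jumps of $D/\ell$ are $1-k-h$, $h$ and $k-2+h$. Its symmetric square has exactly three negative jumps, namely $2-2k-j$, $1-k$ and $-1$. The image $\bar v$ of $v$ in $D/\ell$ satisfies $\varphi\bar v=\bar v$ and $N\bar v=0$. It has jump $1-k-h$, since $\ell\subset\Fil^{-1-h}D$. Thus $\bar v^2$ lies in $D_{\rm cris}(\bM^*)^{\varphi=1}$ but not in $\Fil^0$, and \eqref{BK} is at most $3-1=2$.

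Now suppose that $v\in\Fil^{-1-h}D$, so that $\g=\mathfrak{sp}(W_1)\oplus\mathfrak{sp}(W_2)\oplus\mathfrak n$, with $\mathfrak n$ the off-diagonal part. Let $e$ be the projection onto $W_1$. The obstruction to lifting $e$ is induced by $Y\mapsto[Y,e]$. This map kills the first two summands and identifies $\mathfrak n$ with a direct summand of $\End(W)$. So a class in $H^1_{\rm VI}$ has no $\mathfrak n$-component. By the analogue of \eqref{seq} for $\bL\subset\bD(W_1)$, we may take $\bM=\bL^{\otimes2}(-1)\oplus\bD(\mathfrak{sp}(W_2))$. The jumps of $\bM^*$ are $j$, $w-1$, $-1$ and $-w-1$. Only two of them are negative.
\end{proof}

\section{Counting the types IIIa, VIa, VIb for $p=2,3,5$}\label{sec3}
Throughout this section $p\le5$, $j=0$, $K^p=\prod_{q\ne p}G(\Z_q)$ and $\Sigma=\{p\}$. We assume that $\pi\in V_{k,0}(p,K^p)$ and derive a contradiction. We fix $\iota$ and use it to identify $\C$ with $\Qb$. Congruences are taken modulo the maximal ideal of $\Zb$.

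\subsection{Passage to a compact inner form}
Let $O$ be a maximal order in the quaternion algebra $B$ over $\Q$ ramified at $p$ and $\infty$. It has class number one. Let $G'$ be the group of $g\in M_2(B)$ such that $g\,{}^t\bar g$ is an invertible scalar $\lambda(g)$. Let $U=\prod_qU_q$, where $U_q=G'(\Q_q)\cap\GL(2,O_q)$. For $q\ne p$ we identify $(G'(\Q_q),U_q)$ with $(G(\Q_q),G(\Z_q))$.

The set $G'(\Q)\backslash G'(\A_f)/U$ classifies the principally polarized superspecial abelian surfaces over $\overline\F_p$, and $G'(\Q)\cap gUg^{-1}$ is the automorphism group of the surface attached to $g$. For $p=2,3$ there is only the identity class. For $p=5$ there is exactly one more class, the Jacobian of $y^2=x^5-x$, and its automorphism group contains $\SL(2,\F_5)$. For these facts see \cite{IKO}.

Reduction modulo the maximal ideal of $O_p$ maps $U_p$ to the finite group of unitary similitudes ${\rm GU}(2,\F_p)\subset\GL(2,\F_{p^2})$, with pro-$p$ kernel. Let $P$ be a Sylow $p$-subgroup of ${\rm GU}(2,\F_p)$. It has order $p$ and lies in ${\rm SU}(2,\F_p)$. Let $U^1\subset U$ be its inverse image, and put
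\[
 \mathcal S=G'(\Q)\backslash G'(\A_f)/U^1 .
\]

\begin{lemma}\label{transfer}
There is a function $\Phi\colon\mathcal S\to\Zb$ with $\Phi\not\equiv0$ which is an eigenfunction of all spherical Hecke operators of $G'$ at all $q\ne p$. For $q\equiv1\pmod p$, its eigenvalues under $T_{q,1}$ and $T_{q,2}$ are congruent to those of $\pi$.
\end{lemma}
\begin{proof}
We follow the method of \cite{Gh}. The usual normalizations of $T_{q,i}$ differ by integral powers of $q$, so they are congruent when $q\equiv1\pmod p$.

Both VIa and VIb have a vector fixed by the Siegel congruence subgroup \cite[Table~A.15]{RS}. So $\pi$ gives an eigenform $f\in S_k(\Gamma_0(p))$, which we may take to be defined over $E$. Consider the moduli stack of principally polarized abelian surfaces $A$ with a Lagrangian subgroup of $A[p]$ of multiplicative type. It is a smooth model over $\Z_p$ of the Siegel threefold of level $\Gamma_0(p)$. Its special fiber is the ordinary locus of the level one stack $\mathcal A_2\otimes\F_p$, which is geometrically irreducible. A scalar multiple of $f$ therefore extends to this model with non-zero reduction. The Hasse invariant is compatible with isogenies of degree prime to $p$. Multiplying by a power of it, we obtain a non-zero eigenform $\bar f\in H^0(\mathcal A_2\otimes\overline\F_p,\omega^{k'})$.

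Let $\mathcal I$ be the ideal sheaf of the reduced superspecial locus, and let $n$ be maximal such that $\bar f$ is a section of $\mathcal I^n\omega^{k'}$. The Hecke correspondences away from $p$ are \'etale and preserve this locus. Hence $\bar f$ gives a non-zero eigenvector in $H^0(\mathcal I^n/\mathcal I^{n+1}\otimes\omega^{k'})$. By the Serre-Tate theorem, the fiber of this sheaf depends functorially on the $p$-divisible group with its polarization up to $\Z_p^\times$. So the eigenvector is a $U$-equivariant function on $G'(\Q)\backslash G'(\A_f)$ with values in a finite-dimensional smooth $\overline\F_p$-representation of $U_p$.

Since $U^1_p$ is a pro-$p$ group, this representation has a $U^1_p$-stable flag with trivial one-dimensional quotients. Take the smallest member of the flag that contains all values of the function, and project to its top quotient. This gives a non-zero eigenfunction $\mathcal S\to\overline\F_p$. Its eigenvalues lift to characteristic zero by the Deligne-Serre lemma.
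\end{proof}

\subsection{The image of the Galois representation}
Let $F=\Q(\zeta_p)$ and $\rho=\rho_{\pi,\iota}$.

\begin{proposition}\label{prop}
The group $\rho(G_F)$ is a pro-$p$ group.
\end{proposition}
\begin{proof}
Let $q$ denote a prime with $q\equiv1\pmod p$. The degrees of $T_{q,1}$ and $T_{q,2}$ are $1+q+q^2+q^3$ and $q+q^2+q^3+q^4$, and both are congruent to $4$. Suppose that, for all such $q$,
\begin{equation}\label{eis}
 \text{the eigenvalues of $T_{q,1}$ and $T_{q,2}$ on $\Phi$ are congruent to their degrees.}
\end{equation}
Then $Q_q(X)\equiv(X-1)^4$ on $\pi$. By Chebotarev's theorem the reduction of $\rho(G_F)$ is unipotent, and the proposition follows.

Let $\bar\lambda\colon G'(\A_f)\to\F_p^\times$ be the composition of $\lambda$ with $\A_f^\times/\Q_{>0}=\widehat\Z^\times\to\F_p^\times$. It factors through $\mathcal S$, and it is trivial on the double cosets $T_{q,i}$. For $p=2,3,5$ the group $O^\times$ has order $24$, $12$, $6$. The kernel of $O^\times\to\F_{p^2}^\times$ is a $p$-group, so the image is the full group of elements of norm one, of order $p+1$.

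\emph{The primes $2$ and $3$.} The monomial matrices in $G'(\Q)\cap U$ map onto a subgroup of order $2(p+1)^2$ of ${\rm U}(2,\F_p)$. Its index is $p(p-1)/2$, which is $1$ or $p$. So its product with $P$ is all of ${\rm U}(2,\F_p)$. Since there is only one class, $\bar\lambda$ is injective on $\mathcal S$. Hence $T_{q,i}$ acts by its degree, and \eqref{eis} holds.

\emph{The prime $5$, first case: $\Phi(g)$ is a unit for some $g$ in the class of the Jacobian.} The map $\gamma\mapsto g^{-1}\gamma g$, followed by reduction, sends the perfect group $\SL(2,\F_5)\subset G'(\Q)\cap gUg^{-1}$ to ${\rm SU}(2,\F_5)$. Its kernel is a normal $5$-subgroup, hence trivial, and both groups have order $120$. So there is an element $\zeta$ of order $5$ in $G'(\Q)\cap gU^1g^{-1}$. It generates the ring of integers $\Z[\zeta]$ of the fifth cyclotomic field.

The value $T_{q,i}\Phi(g)$ is a sum of values $\Phi(gt)$ over cosets $gtU^1$. These cosets correspond to sublattices of $M=g_q\Z_q^4$, and $\zeta$ permutes them without changing the value of $\Phi$. The lattice $M$ is free of rank one over $\Z_q\otimes\Z[\zeta]$. A fixed coset therefore corresponds to $\mathfrak aM$, where $\mathfrak a$ is an ideal of $\Z[\zeta]$ with $\mathfrak a\bar{\mathfrak a}=(q^i)$.

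Now $\Z[\zeta]$ is principal, and every totally positive unit of $\Q(\sqrt5)$ is a square. So $\mathfrak a=(\beta)$ with $\beta\bar\beta=q^i$, and $\beta\in G'(\Q)$. We have $\beta^2\equiv1$ modulo $1-\zeta$, so after a change of sign $\beta\equiv1$ modulo $1-\zeta$. The reduction of $g^{-1}(\zeta-1)g$ at $5$ has square zero, so the reduction of $g^{-1}\beta g$ lies in $P$. Thus $g^{-1}\beta g$ lies in $U^1$ at all primes other than $q$. The fixed coset is then $\beta gU^1$, where $\Phi$ takes the value $\Phi(g)$. All other orbits have length $5$. Hence $T_{q,i}\Phi(g)\equiv\deg(T_{q,i})\Phi(g)$, which is \eqref{eis}.

\emph{The prime $5$, second case: $\Phi(u)\ne0$ for some $u\in U$.} Let $G''\subset G'$ be the subgroup of diagonal matrices. Since $O$ has class number one, $G''(\A_f)=G''(\Q)(G''(\A_f)\cap U)$. The reductions of those elements of $G''(\A_f)\cap U$ with $\bar\lambda=1$ all come from $O^\times\times O^\times$. So the non-zero function $g\mapsto\Phi(gu)$ on $G''(\A_f)$ factors through $\bar\lambda$. There is thus a character $\eta$ of $\F_5^\times$ such that $\Phi'(g)=\eta(\bar\lambda(g))\Phi(gu)$ has non-zero integral over $G''(\Q)\backslash G''(\A_f)$. In particular, $\Phi'$ has trivial central character. At $q\equiv1\pmod5$ it has the same eigenvalues as $\Phi$.

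Modulo its center, $G'$ is the special orthogonal group of the definite quinary space of hermitian matrices of trace zero in $M_2(B)$, and $G''$ is the stabilizer of $v_0=\diag(1,-1)$. Consider the theta lift of $\Phi'$, formed with the Gaussian at infinity and the characteristic function of a small neighborhood of $v_0$ at the finite places. It is a holomorphic modular form of weight $5/2$. By Witt's theorem, its Fourier coefficient at the norm of $v_0$ unfolds to a non-zero multiple of the above integral. So the lift is not zero. By the unramified theta correspondence \cite{Ra} and the Shimura correspondence \cite{Sh}, there is an elliptic eigenform of weight $4$, possibly Eisenstein, with eigenvalues $a_q$, such that on $\Phi'$
\[
 Q_q(X)=(X-q)(X-q^2)(X^2-a_qX+q^3)\qquad\text{for almost all }q .
\]
Let $\bar r$ be its semisimple mod $5$ representation. By the theorems of Chebotarev and Brauer-Nesbitt,
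\[
 \bar\rho^{\rm ss}|_{G_F}\cong1\oplus1\oplus\bar r|_{G_F}.
\]
Hence the odd representation $\bar r$ is unramified outside $5$. If it were irreducible, then by \cite{Kh} a twist of it would come from a cusp form of level one and weight at most $6$, and there is none. So $\bar r$ is a sum of two powers of the mod $5$ cyclotomic character, and $\bar\rho^{\rm ss}|_{G_F}$ is trivial.
\end{proof}

\begin{theorem}\label{exact}
Let $p\in\{2,3,5\}$ and $k\ge3$. Then
\[
 s_k(p,{\rm VIa})=0,\qquad s_k(p,{\rm IIIa})=s_k(p,{\rm IIIa+VIa/b}),
\]
where the last number is given explicitly in \cite[Sect.~3.2]{RSY}. The number $s_k(p,{\rm VIb})$ is zero for odd $k$. For even $k$ it is the number of elliptic newforms of weight $2k-2$ and level $\Gamma_0(p)$ with root number $+1$.
\end{theorem}
\begin{proof}
Let $\pi$ and $\rho$ be as above. A proper closed subgroup of a pro-$p$ group lies in an open normal subgroup of index $p$, and $F$ has only one prime above $p$. So if $\rho(I_p\cap G_F)\neq\rho(G_F)$, then Proposition~\ref{prop} yields a cyclic extension of $F$ of degree $p$ that is unramified at all finite places. This is impossible, because $F$ has narrow class number one. As $F/\Q$ is totally ramified at $p$, we conclude that $\rho(I_p)=\rho(G_\Sigma)$.

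By Proposition~\ref{local}, the group $G_p$ stabilizes a line in $\rho$. This line is then stable under $G_\Sigma$, contrary to \eqref{nochar}. Hence $V_{k,0}(p,K^p)$ is empty, and $s_k(p,{\rm VIa})=0$. The other statements follow from \eqref{known} and the count of lifts in \cite[Sect.~3.1]{RSY}. There are no Yoshida lifts, since there are no elliptic cusp forms of weight $2$ and level $p\le5$.
\end{proof}

\section{Counting the types IIIa, VIa, VIb for general $p$}\label{sec4}
This section is devoted to the following bound and its consequences.

\begin{theorem}\label{bound}
Fix a prime $p\ge5$, an even integer $j\ge0$ and a level $K^p$. Then
\[
 v_{k,j}(p,K^p)=O(k\log k)\qquad\text{for }k\ge3 .
\]
\end{theorem}

All constants below may depend on $p$, $j$ and $K^p$, but not on $k$. Shrinking $K^p$, we assume that its image in $\PGSp(4,\A_f^p)$ is neat. Let $\cX_k$ be the finite set of isomorphism classes of the $\rho_{\pi,\iota}$, for all $\pi\in V_{k,j}(p,K^p)$ and \emph{all} $\iota$. Let $\cX=\bigcup_{k\ge3}\cX_k$. For $x\in\cX$ we write $\rho_x$ for the representation and $\theta_x\colon\cH\to\Zb$ for the system of eigenvalues.

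\subsection{Analytic spaces containing the eigensystems}
Let $\varpi$ denote a uniformizer of $E$.

\begin{lemma}\label{affinoid}
The set $\cX$ is a finite union of subsets $\cX'$ with the following properties. The character $\sigma$ is constant on $\cX'$. For some $E$, the set $\cX'$ is a Zariski dense set of $\Qb$-points of a reduced and irreducible closed subspace $Z$ of a polydisc ${\rm Sp}\,E\langle u_1,\ldots,u_m\rangle$, and
\begin{enumerate}
\item $|u_i(x)|\le|\varpi|$ for all $i$ and all $x\in\cX'$;
\item the traces of the $\rho_x$ are the specializations of a continuous pseudocharacter $G_\Sigma\to\cO(Z)$, whose values generate a dense $E$-subalgebra;
\item the $\theta_x$ are the specializations of a homomorphism $\cH\to\cO(Z)$ with bounded image.
\end{enumerate}
\end{lemma}
\begin{proof}
Let ${\rm Sh}$ be the complex Siegel threefold for $\PGSp(4)$ with level $K^p$ away from $p$ and principal level $p$ at $p$. Let $\xi$ be a $\Z_p$-form of the algebraic representation of $\PGSp(4)$ with highest weight $(k+j-3,k-3)$. Each $\theta_x$ with $x\in\cX_k$ occurs in $H^3({\rm Sh},\xi)\otimes\Qb$. The local system $\xi/p$ is constant, so there is an $\cH$-equivariant injection
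\begin{equation}\label{coh}
 H^3({\rm Sh},\xi)/p\ \hookrightarrow\ H^3({\rm Sh},\F_p)^{\oplus\,{\rm rank}\,\xi}.
\end{equation}
Let $J\subset\cH$ be the annihilator of $H^3({\rm Sh},\F_p)$. It has finite index and does not depend on $k$. By \eqref{coh}, we have $\theta_x(J)\subset p\Zb$ for all $x\in\cX$. In particular, only finitely many semisimple reductions $\bar\rho_x$ occur. We fix one of them, defined over a finite field $\F$, and we fix $\sigma$.

Let $\cO_0$ be the ring of Witt vectors of $\F$. The universal pseudodeformation ring of this reduction, in the sense of \cite[Sect.~3]{Ch}, is a complete noetherian local $\cO_0$-algebra. It is topologically generated by the coefficients of the characteristic polynomials. Let $A$ be its quotient by the intersection of the kernels of our points $x$. The polynomials $Q_q$ define a map $\cH\otimes\cO_0\to A$, which has dense image by Chebotarev's theorem. Hence $A/JA$ is finite, and $JA$ contains a power $\mathfrak m^c$ of the maximal ideal. If $a_1,\ldots,a_m$ generate $\mathfrak m$, then $|x(a_i)|\le|p|^{1/c}$ for all our points.

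Choose $E\supset\cO_0$ with $|p|^{1/c}\le|\varpi|^2$, and put $u_i(x)=x(a_i)/\varpi$. Let $Z$ run through the irreducible components of the reduced Zariski closure of these points. Then $a_i\mapsto\varpi u_i$ defines a continuous homomorphism $A\to\cO(Z)$ with bounded image, and the three properties follow.
\end{proof}

Fix $\cX'$ and $Z$ as in the lemma. By \cite[Lemma~7.8.11]{BC}, the pseudocharacter becomes the trace of a representation after a finite dominant map and a blow-up. So there are a reduced irreducible rigid space $Y$ with $\dim Y=\dim Z$, a proper surjective map $Y\to Z$, and a locally free sheaf $\mathcal V$ of rank $4$ on $Y$ with a continuous action of $G_\Sigma$ having this trace. If $y$ lies above $x\in\cX'$, then $\mathcal V_y\cong\rho_x$, because $\rho_x$ is irreducible.

\begin{proposition}\label{dim}
We have $\dim Z\le2$.
\end{proposition}
\begin{proof}
Put $\mathcal W=\mathcal V|_{G_p}\otimes\sigma$. Consider the two families of $(\varphi,\Gamma)$-modules $\bL^\vee\otimes\bD(\mathcal W)$ and $\bD(\End\,\mathcal W)$ on $Y$; here we use that $\bL$ is the same for all $k$. By \cite[Sect.~4.4]{KPX}, their cohomology is computed locally by perfect complexes that are compatible with base change. Let $Y_0\subset Y$ be the locus where one of the cohomology sheaves is not locally free, or where $Y\to Z$ is ramified. It is closed and nowhere dense, so its image is a proper closed analytic subset of $Z$. Choose $x\in\cX'$ outside this image, and $y\in Y$ above $x$.

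A tangent vector at $y$ gives a first order deformation $\tilde\rho$ of $\rho_x$, and so a class in $H^1(G_\Sigma,\mathfrak{gl}(4))$. By density, ${\rm tr}\,\tilde\rho(g)=\varepsilon(g)\,{\rm tr}\,\tilde\rho(g^{-1})$. A deformation of an absolutely irreducible representation is determined by its trace. Hence the class is fixed by the involution of $\mathfrak{gl}(4)$ that defines $\g$. We obtain a linear map
\[
 T_yY\longrightarrow H^1(G_\Sigma,\g).
\]
It is injective, by the second property in Lemma~\ref{affinoid} and because $Y\to Z$ is unramified at $y$.

Since $y\notin Y_0$, the formation of $H^0$ of our two families commutes with base change near $y$. Therefore the classes in the image restrict to $H^1_{\rm VI}$. By Lemma~\ref{selmer} and Proposition~\ref{tangent}, we get $\dim Z=\dim Y\le\dim T_yY\le2$.
\end{proof}

Fixing $k$ cuts $Z$ down to a space of dimension at most one. The next proposition expresses this uniformly in $k$.

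\begin{proposition}\label{approx}
There is an integer $C\ge1$ such that, for all sufficiently large $k$ and all $n\ge1$, there is a $\Qb$-vector space $\mathcal F$ of functions on $\cX_k$ with $\dim\mathcal F\le Cn$ and the following property. For each $T\in\cH$ some $f\in\mathcal F$ satisfies $|\theta_x(T)-f(x)|\le|p|^n$ for all $x\in\cX_k$.
\end{proposition}
\begin{proof}
Partitioning $\cX_k$ and extending functions by zero, we may work with one set $\cX'\cap\cX_k$. Let $d=\dim Z\le2$. By Noether normalization we may assume that $\cO(Z)$ is finite over $\Lambda=E\langle u_1,\ldots,u_d\rangle$. The necessary coordinate changes have the form $u_i\mapsto u_i+u_l^{e_i}$, so they preserve the bounds $|u_i(x)|\le|\varpi|$. Let $\Lambda^\circ$ be the unit ball of $\Lambda$. The image of $\cH$ is bounded, so it lies in $\Lambda^\circ b_1+\cdots+\Lambda^\circ b_r$ for some $b_i\in\cO(Z)$. Choose $c\geq0$ with $|b_i|\le|p|^{-c}$ on $Z$.

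By Sen's theory \cite{Sen}, there is a monic polynomial over $\cO(Y)$ whose roots at each point are the Hodge-Tate-Sen weights of $\mathcal V$. Since $Y\to Z$ is proper, $\cO(Y)$ is finite over $\cO(Z)$, hence over $\Lambda$. So this polynomial divides a monic polynomial over $\Lambda$. By \eqref{jumps}, an affine change of the variable gives a non-zero polynomial $R\in\Lambda[X]$ such that $R(k)\in\Lambda$ vanishes on $\cX'\cap\cX_k$ for every $k$. For large $k$ we have $R(k)\ne0$. Let $R_k$ be a scalar multiple of $R(k)$ with Gauss norm $1$.

All $R_k$ lie in the finite-dimensional $E$-space spanned by the coefficients of $R$. The unit ball of this space is compact, so only finitely many reductions $\bar R_k$ modulo $\varpi$ occur. These are non-zero polynomials in $u_1,\ldots,u_d$. Let $\delta$ bound their degrees. Fix a monomial order, and call a monomial \emph{standard} if it is not divisible by the leading monomial of $\bar R_k$. As $d\le2$, at most $\delta s$ standard monomials have degree less than $s$. Dividing by $\bar R_k$ and iterating $\varpi$-adically shows that every element of $\Lambda^\circ$ is congruent modulo $R_k$ to a convergent series in the standard monomials with integral coefficients.

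Take $s=e(n+c)$, where $e$ is the ramification index of $E$. On $\cX'$, a monomial of degree at least $s$ has absolute value at most $|p|^{n+c}$. So we can take for $\mathcal F$ the span of the products of the $b_i$ with the standard monomials of degree less than $s$. Its dimension is at most $r\delta e(n+c)$.
\end{proof}

\subsection{A determinant of Hecke eigenvalues}
Let $\Pi_1,\ldots,\Pi_M$ be the distinct transfers to $\GL(4)$ of the elements of $V_{k,j}(p,K^p)$, and let $\theta_1,\ldots,\theta_M\colon\cH\to\C$ be their eigensystems. Local $L$-packets have at most two elements, so $v_{k,j}(p,K^p)\le2^{\#\Sigma}M$. From \eqref{coh} we have $M=O(k^3)$.

\begin{lemma}\label{indep}
For large $k$ there are $T_1,\ldots,T_M\in\cH$ such that $\det(\theta_a(T_b))\ne0$, and such that every $\theta_a(T_b)$ is an algebraic integer all of whose conjugates have absolute value at most $\exp(O(k\log k))$.
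\end{lemma}
\begin{proof}
Let $\mu=(\mu_q)_{q\notin\Sigma}$ run through the families of partitions with at most four parts, almost all of them empty. Put $n_\mu=\prod q^{|\mu_q|}$ and $s_\mu(\Pi)=\prod s_{\mu_q}(\alpha_{q,1},\ldots,\alpha_{q,4})$, where $s_{\mu_q}$ is the Schur polynomial. These numbers are real. Cauchy's identity gives
\[
 L^\Sigma(s,\Pi_a\times\Pi_b)=\sum_\mu s_\mu(\Pi_a)s_\mu(\Pi_b)n_\mu^{-s}.
\]
Fix a smooth function $\psi\ge0$ supported in $[1/2,2]$ with $\psi(1)=1$. Let $X\asymp k^{28}$ be the fourth power of an integer prime to $\Sigma$, and put
\[
 \gamma_{ab}=\sum_\mu s_\mu(\Pi_a)s_\mu(\Pi_b)\psi(n_\mu/X).
\]
There is a $\mu$ with $n_\mu=X$ in which each partition has four equal parts. For this $\mu$ we have $s_\mu=1$, and so $\gamma_{aa}\ge1$.

For $a\ne b$ the Rankin-Selberg $L$-function is entire and polynomially bounded in vertical strips. Its conductor is bounded in terms of $p$ and $K^p$, its archimedean parameters are $O(k)$, and all local components are tempered. The functional equation, of degree $16$, therefore gives
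\[
 L^\Sigma(-1+it,\Pi_a\times\Pi_b)=O\big((k+|t|)^{24}\big).
\]
Mellin inversion and a shift of the contour to ${\rm Re}(s)=-1$ yield $\gamma_{ab}=O(k^{24}/X)=O(k^{-4})$. Since $M=O(k^3)$, the matrix $(\gamma_{ab})$ is strictly diagonally dominant for large $k$, hence invertible. So the vectors $(s_\mu(\Pi_a))_a$ with $n_\mu\le2X$ span $\C^M$. Choose a basis among them.

As $w$ is odd and $w\ge3$, the number $n_\mu^{w/2}s_\mu(\Pi_a)$ is an integral polynomial in the coefficients of the $Q_q$. It thus equals $\theta_a(T)$ for some $T\in\cH$ that does not depend on $a$. It is an algebraic integer. Its conjugates are bounded by $n_\mu^{w/2}\prod4^{|\mu_q|}\le(2X)^{w/2+2}=\exp(O(k\log k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $k$ be large, and let $\Delta$ be the determinant in Lemma~\ref{indep}. Let $C$ be as in Proposition~\ref{approx} and put $n=\lfloor M/(2C)\rfloor$. We may assume that $n\ge1$.

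For every $\iota$, the systems $\iota\theta_a$ belong to points of $\cX_k$. By Proposition~\ref{approx}, the matrix $(\iota\theta_a(T_b))$ has the form $A_0+p^nA_1$, where $A_0$ and $A_1$ have entries in $\Zb$ and ${\rm rank}\,A_0\le Cn\le M/2$. Expanding the determinant by columns gives $|\iota\Delta|\le|p|^{nM/2}$. This holds for all $\iota$, and $\Delta$ is a non-zero algebraic integer. Taking its norm to $\Q$, we see that some conjugate of $\Delta$ has complex absolute value at least $p^{nM/2}$. Hence
\[
 p^{nM/2}\le M!\,\exp\big(O(Mk\log k)\big).
\]
Since $\log M=O(\log k)$, it follows that $n=O(k\log k)$, and therefore $M=O(k\log k)$.
\end{proof}

\begin{remark}
The hypothesis $p\ge5$ was used only to quote \cite{Pan} in Lemma~\ref{selmer}. The corresponding modularity statements for $p=3$ and $p=2$ are the subject of the preprints \cite{Zh} and \cite{OAI}. Granting them, Theorem~\ref{bound} holds for all $p$. None of our stated results depends on these preprints.
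\end{remark}

\begin{corollary}\label{cor}
Let $p$ be any prime. Then $s_k(p,{\rm VIa})$ and $s_k(p,{\rm VIb})$ are $O(k\log k)$, and
\begin{align*}
 s_k(p,{\rm IIIa})={}&\frac{(p-1)(p^2+p+2)}{2^83^35}(k-2)(k-1)(2k-3)\\
 &+\frac{7(p-1)(p+3)}{2^83^2}(-1)^k(k-2)(k-1)+O(k\log k).
\end{align*}
\end{corollary}
\begin{proof}
The bound for VIa is Theorem~\ref{exact} for $p\le5$ and Theorem~\ref{bound} otherwise. The second quantity in \eqref{known} is $O(k)$ by \cite[Sect.~3]{RSY}. By \cite[Corollary~3.9]{RSY}, the first is the sum of the two displayed terms and $O(k)$.
\end{proof}

\subsection{A lower bound}
The Saito-Kurokawa lifts show that $s_k(p,{\rm VIb})\gg k$ for large even $k$. At a suitable level, the same growth occurs within the general type.

\begin{proposition}\label{sharp}
For every prime $p$ there is a $K^p$ such that $v_{k,0}(p,K^p)\gg k$ for all large $k$.
\end{proposition}
\begin{proof}
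Let $F$ be a real quadratic field of discriminant $d_F$ in which $p$ splits. Let $B$ be the quaternion algebra over $F$ ramified exactly at the two real places and the two places above $p$. Consider the automorphic forms on $B^\times/F^\times$ of weight $1\otimes\Sym^{2k-4}$ that are unramified away from $p$ and invariant under the whole local group at both places above $p$. This space contains a copy of the invariants in $\Sym^{2k-4}$ of a fixed finite subgroup of ${\rm SO}(3)$. So its dimension is $\gg k$, and each automorphic representation contributes at most one dimension.

The Jacquet-Langlands correspondence gives $\gg k$ Hilbert newforms of weight $(2,2k-2)$, level $p$ and trivial central character, with the Steinberg representation at both places above $p$. They are not Galois invariant, and no two are conjugate under ${\rm Gal}(F/\Q)$, because $2k-2\ne2$. So their automorphic inductions to $\GL(4,\A_\Q)$ are cuspidal and distinct. By \cite{JR}, these inductions are the transfers of paramodular newforms of weight $k$ and level $p^2d_F^2$. Their parameter at $p$ is ${\rm sp}(2)\oplus{\rm sp}(2)$. We take for $K^p$ the paramodular group of level $d_F^2$.
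\end{proof}

\end{document}
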